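\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\te{\theta}\def\la{\lambda}\def\si{\sigma}
\def\vp{\varphi}\def\ze{\zeta}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cX{\mathcal X}
\def\fL{\mathfrak L}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\rphis}[5]{\,{}_{#1}\vp_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\ ;#5\right)}

\begin{document}

\title[The basic hypergeometric kernel]{The projection problem\\ for the basic hypergeometric kernel}
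\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca, Gorin and Olshanski conjectured that the correlation kernel of the $q$-$zw$ measures is an orthogonal projection. We prove this for all admissible parameters, by identifying the kernel with a spectral projection of a self-adjoint $q$-difference operator on the two-sided $q$-lattice. Its range is the closure of the polynomials for a solution of an indeterminate moment problem. As applications we show that the $q$-$zw$ measures are rigid, we decide for any two of them whether they are equivalent or singular, and we construct for each of them a reversible Markov process with determinantal correlations and an explicit spectral gap.
\end{abstract}

\keywords{Determinantal point process, $q$-$zw$ measures, $q$-difference operator, indeterminate moment problem}

\maketitle

\section{Introduction}

Borodin and Olshanski \cite{BO05} described the $zw$-measures, which govern harmonic analysis on the infinite-dimensional unitary group, as determinantal point processes. A $q$-analogue was found by Gorin and Olshanski \cite{GO}. Their $q$-$zw$ measures $M^{\al,\be,\ga,\de}$ are point processes with infinitely many particles on a two-sided $q$-lattice, and the correlation kernel $K$ is called the basic hypergeometric kernel. Much of the structure theory of determinantal processes needs the kernel to be an orthogonal projection. By construction $K$ is a pointwise limit of projections, but this only gives $0\le K\le1$. Cuenca, Gorin and Olshanski \cite{CGO} proved that the scaling limit of $K$ at the origin, the elliptic tail kernel, is a projection. On the basis of computer experiments they conjectured the same for $K$ itself \cite[\S1.3.3]{CGO}, and, referring to \cite[Rem.~5.8]{GO}, they proposed to look for an orthogonal basis of its range. As far as we know the conjecture has remained open.

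We prove the conjecture in Corollary \ref{cor:main}, with an explicit basis and for all admissible parameters. Theorem \ref{thm:pol} shows that the range of $K$ is the closure of the polynomials in $1/x$ in a weighted $\ell^2$-space in which these polynomials are not dense. The two descriptions of $K$ have several consequences. The $q$-$zw$ measures are number rigid, see Theorem \ref{thm:rigid}. Two of them are equivalent if they have the same unordered pair $\{\ga,\de\}$, and mutually singular otherwise, see Theorem \ref{thm:dich}; this should be compared with Gorin's disjointness theorem \cite{Gor} for $q=1$. Finally, each of them is reversible for an explicit Markov process, see Theorem \ref{thm:dyn}. Dynamics preserving the $zw$-measures was constructed in \cite{BO12}, and Olshanski \cite{Ols25} has constructed Feller processes for the big $q$-Jacobi case, in which the lattice is bounded.

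The method is taken from the work of Groenevelt and Koelink \cite{GK} on the $q$-Meixner moment problem. They glue two $q$-lattices at the origin by matching a function and its $q$-derivative. This makes a $q$-difference operator self-adjoint, its spectrum is read off from a Casorati determinant which factors into theta functions, and the polynomials account for only one part of that spectrum. In our case the weight has no nonzero limit at the origin, and the two theta functions $\te(\ga x)$ and $\te(\de x)$ replace $1$ and $x$ in the gluing. Also, the polynomials are no longer eigenfunctions, although they still span a spectral subspace. The closest spectral results that we know are \cite{Koe}, for the $q$-hypergeometric operator on a single $q$-lattice, and \cite{Gro}, for the operator belonging to finitely many particles. The description of correlation kernels as spectral projections of difference operators is due to Borodin and Olshanski, see e.g.\ \cite{BO06}.

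In Section \ref{sec:kernel} we recall the kernel and expand it in a bilinear series. Section \ref{sec:spectral} contains the spectral analysis, which shows that the terms of this series are mutually orthogonal projections. The moment problem is treated in Section \ref{sec:moment}, and the applications are in Sections \ref{sec:measures} and \ref{sec:dyn}. In Section \ref{sec:limit} we indicate the limit from which the operator was found.

\emph{Notation.} We fix $0<q<1$ and $\ze_-<0<\ze_+$, and we put $\fL=\ze_-q^\Z\cup\ze_+q^\Z$ and $\N=\{0,1,2,\dots\}$. The letter $\ze$ stands for either of $\ze_\pm$, and $\ze q^\Z$ is called a half-lattice. For $q$-shifted factorials and basic hypergeometric series we follow \cite{GR}. We write $\te(x)=(x,q/x;q)_\infty$, and several arguments indicate a product. Then $\te(x)=\te(q/x)=-x\te(1/x)$ and
\begin{equation}\label{eq:theta}
\te(xq^k)=(-x)^{-k}q^{-k(k-1)/2}\te(x),\qquad k\in\Z.
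\end{equation}
By $a_k\asymp b_k$ we mean that $a_k/b_k$ stays between two positive constants.

\section{The kernel and a bilinear expansion}\label{sec:kernel}

A pair of complex numbers is admissible if the two numbers are non-real and conjugate, or if they lie in the same open interval between consecutive points of $\ze_+^{-1}q^\Z$ or of $\ze_-^{-1}q^\Z$. The following is the condition of \cite[Def.~2.1]{CGO}, and it is assumed everywhere.

\begin{cond}\label{cond}
The pairs $(\al,\be)$ and $(\ga,\de)$ are admissible, and $\al\be<q^2\ga\de$.
\end{cond}

It follows that $\al\be,\ga\de>0$, and that $|\al/\be|$ and $|\ga/\de|$ lie in $(q,q^{-1})$. We abbreviate
\begin{gather*}
\rho=\frac{\al\be}{\ga\de}\in(0,q^2),\qquad R=\sqrt{q/\rho}>q^{-1/2},\qquad
\Theta=\te(\ga\ze_-,\ga\ze_+,\de\ze_-,\de\ze_+),\\
\Pi(s)=(\al s/\ga,\al s/\de,\be s/\ga,\be s/\de;q)_\infty .
\end{gather*}
From $|\al/\ga|^2=\rho\,|\al/\be|\,|\de/\ga|$ and its analogues we get
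\begin{equation}\label{eq:quot}
|\al/\ga|,\ |\al/\de|,\ |\be/\ga|,\ |\be/\de|\ <\ \sqrt\rho/q\ <\ 1 .
\end{equation}
The weight function
\begin{equation}\label{eq:w}
w(x)=|x|\frac{(\al x,\be x;q)_\infty}{\te(\ga x,\de x)},\qquad
\frac{w(qx)}{w(x)}=\frac{q\ga\de x^2}{(1-\al x)(1-\be x)},
\end{equation}
is positive on $\fL$, and the second formula gives
\begin{equation}\label{eq:wasym}
w(\ze q^k)\asymp q^{k^2}(\ga\de\ze^2)^k\quad(k\ge0),\qquad
w(\ze q^k)\asymp R^{2k}\quad(k\le0).
\end{equation}
For $n\in\N$ we define the positive numbers
\begin{equation}\label{eq:h}
h_n=\frac{\ze_+(q;q)_\infty^2\,\te(\ze_-/\ze_+,\ga\de\ze_-\ze_+)}{\Theta}\,
\frac{(\ga\de)^nq^{-n^2}\,\Pi(q^n)}{(\rho q^{2n-1},\rho q^{2n};q)_\infty}
\ \asymp\ (\ga\de)^nq^{-n^2}.
\end{equation}

The $q$-$zw$ measure $M=M^{\al,\be,\ga,\de}$ is the probability measure on the subsets $X\subset\fL$ such that $M(S\subset X)=\det[K(x,y)]_{x,y\in S}$ for finite $S$, where
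\begin{gather*}
K(x,y)=\frac{\sqrt{w(x)w(y)}}{h_0}\,\frac{f_1(x)f_0(y)-f_1(y)f_0(x)}{x-y},\\
f_r(x)=(-x)^{1-r}\frac{(\be q^{r-1}/\ga,q^r/\de x;q)_\infty}{(\rho q^{2r-2};q)_\infty}
\rphis{2}{1}{\al q^{r-1}/\de,\,q/\be x}{q^r/\de x}{q,\frac{\be q^{r-1}}{\ga}},
\end{gather*}
with L'H\^opital's rule on the diagonal. This is \cite[Thm.~5.2]{GO}, with the sign as corrected in \cite[\S2]{CGO}.

For $\rho|s|^2<1$ put
\begin{equation}\label{eq:E}
\begin{split}
E(y;s)&=(qy/\be;q)_\infty\rphis{2}{1}{\be s/\ga,\,\be s/\de}{\rho s^2}{q,\frac{qy}{\be}}\\
&=\sum_{j=0}^\infty\frac{(\al s/\ga,\be s/\ga;q)_j}{(q,\rho s^2;q)_j}\,
(q^{j+1}sy/\ga;q)_\infty\,(-sy/\de)^jq^{j(j+1)/2},
\end{split}
\end{equation}
where the second expression comes from \cite[(III.4)]{GR}. It shows that $E$ is jointly analytic for $y\in\C$ and $\rho|s|^2<1$, with $E(0;s)=1$. The first expression is symmetric in $\ga,\de$ and the second in $\al,\be$, so $E$ is real for real $y$ and $s$. We define
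\[
\phi_n(x)=x^{-n}E(1/x;q^n),\qquad n\ge-1.
\]
Heine's transformation \cite[(III.1)]{GR} gives $f_1=\phi_0$ and $f_0=-\phi_{-1}$.

\begin{prop}\label{prop:series}
For $x,y\in\fL$,
\[
K(x,y)=\sqrt{w(x)w(y)}\,\sum_{n=0}^\infty\frac{\phi_n(x)\phi_n(y)}{h_n}.
\]
\end{prop}

\begin{proof}
Write $\vp(a,b;c)={}_2\vp_1(a,b;c;q,z)$. Comparing coefficients gives Heine's relation
\[
\vp(a,b;c)=\vp(a,bq;cq)+\frac{(1-a)(c-b)z}{(1-c)(1-cq)}\,\vp(aq,bq;cq^2).
\]
We apply it to $\vp(a/q,b/q;c/q^2)$, to $\vp(b,a/q;c/q)$ and to $\vp(a,b;c)$. Eliminating $\vp(a/q,b;c/q)$ and $\vp(a,bq;cq)$ we obtain, for some constant $C$,
\[
\vp(a/q,b/q;c/q^2)=(1+Cz)\vp(a,b;c)-\frac{(1-a)(1-b)(c-a)(c-b)z^2}{q(1-c/q)(1-c)^2(1-cq)}\,\vp(aq,bq;cq^2).
\]
Take $(a,b,c,z)=(\be q^n/\ga,\be q^n/\de,\rho q^{2n},q/\be x)$ with $n\in\N$ and multiply by $x^{1-n}(z;q)_\infty$. By \eqref{eq:h} the result is
\[
\phi_{n-1}(x)=(x+C_n)\phi_n(x)-\frac{h_n}{h_{n+1}}\phi_{n+1}(x),
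\]
with $C_n$ independent of $x$. Therefore the functions
\[
k_n(x,y)=\frac{\phi_{n-1}(x)\phi_n(y)-\phi_n(x)\phi_{n-1}(y)}{h_n(x-y)}
\]
satisfy $k_n(x,y)-k_{n+1}(x,y)=\phi_n(x)\phi_n(y)/h_n$, and $K(x,y)=\sqrt{w(x)w(y)}\,k_0(x,y)$. Since $E$ is analytic, $\phi_n(x)$ and $\phi_n'(x)$ grow at most exponentially in $n$ for fixed $x\neq0$. So $k_n(x,y)\to0$ by \eqref{eq:h}, also for $x=y$.
\end{proof}

\section{Spectral analysis}\label{sec:spectral}

Let $\cH$ be the space of functions on $\fL$ with $\|f\|^2=\sum_x|f(x)|^2w(x)<\infty$, and define
\begin{equation}\label{eq:L}
(Lf)(x)=\ga\de\,f(qx)+\frac{\ga+\de}{x}\,f(x)+\frac{(q-\al x)(q-\be x)}{qx^2}\,f(x/q).
\end{equation}
By \eqref{eq:w} the unitary map $f\mapsto\sqrt w f$ from $\cH$ to $\ell^2(\fL)$ takes $L$ to the real symmetric matrix $J$ whose only nonzero entries are among
\begin{equation}\label{eq:J}
J(x,x)=\frac{\ga+\de}{x},\qquad J(x,qx)=J(qx,x)=\ga\de\sqrt{w(x)/w(qx)}.
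\end{equation}
These tend to $0$ and $\ga\de/R$, respectively, as $|x|\to\infty$. We use the Casorati determinant
\[
D(f,g)(x)=\ga\de\sgn(x)\,w(x)\big(f(qx)g(x)-f(x)g(qx)\big),
\]
and we write $D_\pm(f,g)=\lim_{k\to\infty}D(f,g)(\ze_\pm q^k)$. These limits exist on the maximal domain $\cD_{\max}=\{f\in\cH\mid Lf\in\cH\}$, see \S\ref{ssec:cas}. Finally, let
\[
\mu(s)=\frac{\ga\de}{s}+\frac{\al\be s}{q}=\ga\de\Big(\frac1s+\frac{s}{R^2}\Big).
\]
This function is odd, and it decreases on $(0,R]$ from $\infty$ to $\mu(R)=2\ga\de/R$.

\begin{thm}\label{thm:spec}
The operator $L$ is self-adjoint on
\[
\cD=\{f\in\cD_{\max}\mid D_+(f,\phi_j)=D_-(f,\phi_j)\ \text{for}\ j=0,1\}.
\]
Its essential spectrum is $[-\mu(R),\mu(R)]$. The rest of the spectrum consists of the simple eigenvalues $\mu(s)$, $s\in\Sigma$, where
\[
\Sigma=\big\{s\in q^\Z\cup\ga\de\ze_-\ze_+q^\Z\cup\{\ga/\al,\ga/\be,\de/\al,\de/\be\}\ \big|\ |s|<R\big\}.
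\]
For $n\in\N$ we have $\phi_n\in\cD$, $L\phi_n=\mu(q^n)\phi_n$ and $\|\phi_n\|^2=h_n$.
\end{thm}

One of the four quotients can have modulus less than $R$ only if all four parameters are real, so $\Sigma\subset\R$. From now on $J$ also denotes the self-adjoint operator on $\ell^2(\fL)$ corresponding to $(L,\cD)$.

\begin{cor}\label{cor:main}
The basic hypergeometric kernel $K$ is the matrix of an orthogonal projection on $\ell^2(\fL)$, namely of the spectral projection of $J$ for $[\mu(1),\infty)$. The functions $\sqrt{w/h_n}\,\phi_n$, $n\in\N$, form an orthonormal basis of its range.
\end{cor}

\begin{proof}
By \eqref{eq:quot} and $\ga\de\ze_-\ze_+<0$ we have $\Sigma\cap(0,1]=q^\N$. So by Theorem \ref{thm:spec} these functions are an orthonormal basis of the spectral subspace, and Proposition \ref{prop:series} identifies the projection with $K$.
\end{proof}

The remainder of this section is the proof of Theorem \ref{thm:spec}.

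\subsection{The Casorati determinant}\label{ssec:cas}

From \eqref{eq:w} and \eqref{eq:L} we find
\begin{equation}\label{eq:lagr}
w(x)\big((Lf)g-f(Lg)\big)(x)=\sgn(x)\big(D(f,g)(x)-D(f,g)(x/q)\big).
\end{equation}
The entries \eqref{eq:J} are bounded at infinity, so $D(f,g)(x)\to0$ as $|x|\to\infty$ for $f,g\in\cH$. Summing \eqref{eq:lagr} shows that $D_\pm(f,g)$ exists for $f,g\in\cD_{\max}$, and that
\begin{equation}\label{eq:green}
\sum_{x\in\fL}w(x)\big((Lf)g-f(Lg)\big)(x)=D_+(f,g)-D_-(f,g).
\end{equation}

\begin{lemma}\label{lem:growth}
\begin{enumerate}[(i)]
\item If $(\ga\de+o(1))\ep_{k+1}+(\ga+\de+o(1))\ep_k+(1+o(1))\ep_{k-1}=0$ as $k\to\infty$, then $(q\ga\de)^k|\ep_k|^2$ decays exponentially.
\item If $Lf=\la f$ on $\ze q^\Z$, then $w(\ze q^k)|f(\ze q^k)|^2$ decays exponentially as $k\to\infty$. The bound is locally uniform in $\la$, $f(\ze)$, $f(\ze q)$ and the parameters.
\end{enumerate}
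\end{lemma}

\begin{proof}
The transfer matrices in (i) converge to a matrix with eigenvalues $-1/\ga$ and $-1/\de$. Since $q<|\ga/\de|<q^{-1}$, both have modulus less than $(q\ga\de)^{-1/2}$. Choose a norm on $\C^2$ in which the limit matrix has norm less than $(q\ga\de)^{-1/2}$. All nearby matrices satisfy a common bound of this kind, and (i) follows.

For (ii) put $f(x)=q^{-k(k-1)/2}\ze^{-k}\ep_k$ for $x=\ze q^k$. The eigenvalue equation becomes
\[
\ga\de\,\ep_{k+1}+(\ga+\de-\la x)\ep_k+(1-\al x/q)(1-\be x/q)\ep_{k-1}=0,
\]
and $w(x)|f(x)|^2\asymp(q\ga\de)^k|\ep_k|^2$ by \eqref{eq:wasym}. The same norm works for nearby values of the data, which gives the uniformity.
\end{proof}

By \eqref{eq:lagr} and Lemma \ref{lem:growth}, the limits $D_\pm(f,g)$ exist for any two solutions of eigenvalue equations, whether or not they belong to $\cH$. They are continuous in the parameters if the eigenvalues and the values of $f$ and $g$ are.

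\subsection{Eigenfunctions and their behaviour at the origin}

For $0<\rho|s|^2<1$ define
\[
\Phi_s(x)=s^{-k}E(1/x;s),\qquad x=\ze_\pm q^k.
\]
Thus $\phi_n=\ze_\pm^{-n}\Phi_{q^n}$ on $\ze_\pm q^\Z$.

\begin{lemma}\label{lem:eigen}
We have $L\Phi_s=\mu(s)\Phi_s$, and $\Phi_s\in\cH$ for $0<|s|<R$.
\end{lemma}

\begin{proof}
Put $y=1/x$ and $E(y;s)=(qy/\be;q)_\infty u(y)$. The eigenvalue equation reads
\[
\frac{\ga\de}{s}\Big(1-\frac y\be\Big)u(y/q)+(\ga+\de)y\,u(y)+\frac{\be s}{q}(\al-qy)\,u(qy)=\mu(s)u(y).
\]
For $u=\sum u_jy^j$ it amounts to
\[
(1-q^{j+1})(1-\rho s^2q^j)\,u_{j+1}=\frac q\be\,(1-\be sq^j/\ga)(1-\be sq^j/\de)\,u_j,
\]
which holds by \eqref{eq:E}. This proves the equation for $E$ when $y$ is small, hence for all $y$. Square summability holds at the origin by Lemma \ref{lem:growth}. At infinity it follows from $w|\Phi_s|^2=\cO((R/|s|)^{2k})$ as $k\to-\infty$, a bound which is again locally uniform.
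\end{proof}

\begin{lemma}\label{lem:bv}
\begin{enumerate}[(i)]
\item $D_+(\phi_m,\phi_n)=D_-(\phi_m,\phi_n)$ for $m,n\ge-1$, and for $n\in\N$
\[
D_\pm(\phi_n,\phi_{n-1})=\frac{(\ga\de)^nq^{-n^2}\,\Pi(q^n)}{(\rho q^{2n-1},\rho q^{2n},q\ga/\de,q\de/\ga;q)_\infty}\neq0.
\]
\item $D_+(\Phi_s,\phi_0)D_-(\Phi_s,\phi_1)-D_+(\Phi_s,\phi_1)D_-(\Phi_s,\phi_0)=D_+(\phi_0,\phi_1)\Delta(s)$, where
\[
\Delta(s)=-\frac{\ga\de\ze_+}{\Theta}\,\frac{\Pi(s)}{(\rho s^2;q)_\infty^2}\,
\te(\ze_-/\ze_+,\,1/s,\,\ga\de\ze_-\ze_+/s).
\]
\item $\|\phi_n\|^2=h_n$ for $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the uniform bounds above, both sides of each identity are continuous in the parameters. So we may assume $\ga\neq\de$, and then $\ga/\de\notin q^\Z$. Watson's connection formula \cite[(4.3.2)]{GR} applied to \eqref{eq:E} gives, for small $x\neq0$,
\begin{equation}\label{eq:watson}
E(1/x;s)=c_\ga(s)\,\frac{\te(\ga x/s)}{(\be x;q)_\infty}\rphis{2}{1}{\be s/\ga,\,q\de/\al s}{q\de/\ga}{q,\al x}+(\ga\leftrightarrow\de),
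\end{equation}
where
\[
c_\ga(s)=\frac{(\al s/\de,\be s/\de;q)_\infty}{(\rho s^2,\ga/\de;q)_\infty},\qquad
c_\de(s)=\frac{(\al s/\ga,\be s/\ga;q)_\infty}{(\rho s^2,\de/\ga;q)_\infty}.
\]
We say that $f$ has coefficients $(a,b)$ on a half-lattice if, as $x\to0$ along it,
\[
f(x)=a\,\te(\ga x)(1+\cO(x))+b\,\te(\de x)(1+\cO(x)).
\]
If $f$ and $g$ have coefficients $(a,b)$ and $(a',b')$ on $\ze_\pm q^\Z$, then
\begin{equation}\label{eq:bracket}
D_\pm(f,g)=(\ga-\de)(ab'-ba').
\end{equation}
Indeed, \eqref{eq:theta} gives $D(\te(\ga\,\cdot),\te(\de\,\cdot))(x)=(\ga-\de)(\al x,\be x;q)_\infty$, which accounts for the mixed terms up to $\cO(x)$. The two remaining terms are $\cO\big(x\,(\te(\ga x)/\te(\de x))^{\pm1}\big)=\cO(q^k|\de/\ga|^{\pm k})$, and they tend to zero.

By \eqref{eq:watson} and \eqref{eq:theta} the coefficients of $\Phi_s$ on $\ze_\pm q^\Z$ are
\[
a_\pm(s)=c_\ga(s)\frac{\te(\ga\ze_\pm/s)}{\te(\ga\ze_\pm)},\qquad
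b_\pm(s)=c_\de(s)\frac{\te(\de\ze_\pm/s)}{\te(\de\ze_\pm)}.
\]
Those of $\phi_n$ are the same on the two half-lattices, namely
\[
A_n=(-\ga)^nq^{-n(n+1)/2}c_\ga(q^n),\qquad B_n=(-\de)^nq^{-n(n+1)/2}c_\de(q^n).
\]
This proves the first statement of (i). The second follows from \eqref{eq:bracket}, \eqref{eq:quot} and
\[
\frac{B_{n-1}}{B_n}-\frac{A_{n-1}}{A_n}=\Big(\frac1\ga-\frac1\de\Big)\frac{q^n}{1-\rho q^{2n-1}}.
\]

Next we need the three-term identity for theta functions, in the form
\begin{equation}\label{eq:T}
\begin{split}
T(s):={}&\te(\ga\ze_+/s,\de\ze_-/s,\ga\ze_-,\de\ze_+)-\te(\ga\ze_-/s,\de\ze_+/s,\ga\ze_+,\de\ze_-)\\
={}&\ga\ze_+\,\te(\ze_-/\ze_+,\,\de/\ga,\,1/s,\,\ga\de\ze_-\ze_+/s).
\end{split}
\end{equation}
To check it, note that $T(1)=0$. So the quotient of the two sides is invariant under $s\mapsto qs$ and has at most one simple pole modulo $q^\Z$. It is therefore constant, and it equals $1$ at $s=\ga\ze_-$. Using $(\ga/\de,\de/\ga;q)_\infty=(1-\ga/\de)\te(\de/\ga)$ we get
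\[
(\ga-\de)\big(a_+(s)b_-(s)-b_+(s)a_-(s)\big)=(\ga-\de)\,c_\ga(s)c_\de(s)\,T(s)/\Theta=\Delta(s).
\]
Now (ii) follows from \eqref{eq:bracket} and the Pl\"ucker relation
\begin{equation}\label{eq:pl}
[v_1,v_3][v_2,v_4]-[v_1,v_4][v_2,v_3]=[v_1,v_2][v_3,v_4],
\end{equation}
which holds for any skew bilinear form on $\C^2$.

For (iii) we use \eqref{eq:green} with $g=\phi_n$ and $f=\ze_\pm^{-n}\Phi_s$ on $\ze_\pm q^\Z$. This gives
\[
\big(\mu(s)-\mu(q^n)\big)\sum_{x\in\fL}w(x)f(x)\phi_n(x)
=(\ga-\de)A_nB_n\sum_\pm\pm\Big(\frac{a_\pm(s)}{a_\pm(q^n)}-\frac{b_\pm(s)}{b_\pm(q^n)}\Big).
\]
Put $s=q^n\si$, divide by $\si-1$ and let $\si\to1$. The sum on the left tends to $\|\phi_n\|^2$ by dominated convergence. On the right we have
\[
\frac{a_\pm(s)}{a_\pm(q^n)}=\frac{\si^{-n}c_\ga(s)}{c_\ga(q^n)}\cdot\frac{\te(\ga\ze_\pm/\si)}{\te(\ga\ze_\pm)},
\]
and similarly for $b_\pm$. The first factor does not depend on the sign, so its derivative cancels in the sum. The derivatives of the four theta quotients add up to $T'(1)/\Theta$. Since $q^n\mu'(q^n)=-\ga\de q^{-n}(1-\rho q^{2n-1})$, we obtain
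\[
-\ga\de q^{-n}(1-\rho q^{2n-1})\,\|\phi_n\|^2=(\ga-\de)A_nB_n\,T'(1)/\Theta .
\]
By \eqref{eq:T}, $T'(1)=\ga\ze_+(q;q)_\infty^2\,\te(\ze_-/\ze_+,\de/\ga,\ga\de\ze_-\ze_+)$, and we arrive at \eqref{eq:h}.
\end{proof}

\subsection{Self-adjointness and the spectrum}

We use the Weyl theory of Jacobi operators as in \cite[\S2.6]{Tes}. Let $\cD_{\min}$ be the closure of the finitely supported functions in the graph norm. We call $\big(D_\pm(f,\phi_0),D_\pm(f,\phi_1)\big)$ the boundary vector of $f$ at $0^\pm$.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
On each half-lattice $L$ is in the limit point case at infinity, because its matrix is bounded there. By Lemma \ref{lem:growth} it is in the limit circle case at the origin. So $\cD_{\max}/\cD_{\min}$ is the direct sum of two two-dimensional spaces, on which $D_+$ and $D_-$ are nondegenerate. By Lemma \ref{lem:bv}(i) the restrictions of the real functions $\phi_0,\phi_1$ give a basis of each summand. Hence
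\begin{equation}\label{eq:dom}
\cD=\cD_{\min}+\C\phi_0+\C\phi_1 .
\end{equation}
The boundary form $D_+(f,\bar g)-D_-(f,\bar g)$ vanishes on $\cD$ by Lemma \ref{lem:bv}(i), and $\cD/\cD_{\min}$ has half the dimension of $\cD_{\max}/\cD_{\min}$. So $(L,\cD)$ is self-adjoint. The statements on $\phi_n$ follow from Lemmas \ref{lem:eigen} and \ref{lem:bv}.

Replace the gluing by separate self-adjoint conditions at $0^+$ and $0^-$, and delete the entries of $J$ joining $\ze_\pm$ to $q\ze_\pm$. This changes the resolvent by an operator of finite rank, and it splits $J$ into four parts. The two inner parts are in the limit circle case and have discrete spectrum. The two outer parts are compact perturbations of the Jacobi matrix with diagonal $0$ and off-diagonal $\ga\de/R$. This gives the essential spectrum.

Any other point of the spectrum is an eigenvalue, and it equals $\mu(s)$ for a unique real $s$ with $0<|s|<R$. On a half-lattice every solution of $Lf=\mu(s)f$ that is square summable at infinity is a multiple of $\Phi_s$. A nonzero solution on a half-lattice has a nonzero boundary vector. Otherwise its Casorati determinant with an independent solution, which is a nonzero constant, would tend to $0$ at the origin. So the eigenspace is one-dimensional if the two boundary vectors of $\Phi_s$ are proportional, and it is trivial otherwise. By Lemma \ref{lem:bv}(ii) the condition is $\Delta(s)=0$. The zeros of $\Pi$ are the points $q^{-j}\ga/\al$, $j\in\N$, and their analogues, and by \eqref{eq:quot} those with $j\ge1$ have modulus greater than $R$. Hence the zeros of $\Delta$ in $0<|s|<R$ form the set $\Sigma$.
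\end{proof}

\section{The indeterminate moment problem}\label{sec:moment}

Completing the square in \eqref{eq:wasym} shows that $x^{-j}\in\cH$ for $j\in\N$, with
\begin{equation}\label{eq:mom}
\|x^{-j}\|^2\le C\,q^{-j^2}(\ga\de)^j .
\end{equation}
For $m\in\N$ let $\cP_m\subset\cH$ be the closed span of the monomials $x^{-j}$, $j\ge m$.

\begin{thm}\label{thm:pol}
The functions $\phi_n$, $n\ge m$, form an orthogonal basis of $\cP_m$, and the squared distance from $x^{-m}$ to $\cP_{m+1}$ is $h_m$. In particular, $K$ is the projection onto the closure of $\sqrt w\;\C[1/x]$ in $\ell^2(\fL)$.
\end{thm}

By Theorem \ref{thm:spec} we have $K\neq1$. So the polynomials are not dense in the $L^2$-space of the measure with mass $w(x)$ at $1/x$. By M.~Riesz's theorem \cite{Akh} the Hamburger moment problem of this measure is indeterminate, and the measure is not N-extremal.

\begin{proof}
With $p_j=\ga+\de-(\al+\be)q^j$ we have
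\begin{equation}\label{eq:Lmon}
Lx^{-j}=\mu(q^j)x^{-j}+p_jx^{-j-1}+q^{j+1}x^{-j-2}.
\end{equation}
Write the Taylor expansion in $1/x$ as $\phi_n=\sum_{j\ge n}q^{j(j+1)/2}\ep_jx^{-j}$. Its first term is $x^{-n}$. The eigenvalue equation gives
\[
q^j\big(\mu(q^j)-\mu(q^n)\big)\ep_j+p_{j-1}\ep_{j-1}+\ep_{j-2}=0 .
\]
By \eqref{eq:mom} the $j$th term has squared norm at most $C(q\ga\de)^j|\ep_j|^2$. So the series converges in $\cH$ by Lemma \ref{lem:growth}(i), and $\phi_n\in x^{-n}+\cP_{n+1}$.

Conversely, as a formal power series in $1/x$ we can write $x^{-j}=\sum_{n\ge j}c_{j,n}\phi_n$ in a unique way. Here $c_{n,n}=1$, and we put $c_{j,n}=0$ for $j>n$. Applying \eqref{eq:Lmon} gives
\[
\big(\mu(q^n)-\mu(q^j)\big)c_{j,n}=p_jc_{j+1,n}+q^{j+1}c_{j+2,n}.
\]
The factor on the left is $\ga\de q^{-n}(1-q^{n-j})(1-\rho q^{n+j-1})$, which for $0\le j<n$ is at least a constant times $q^{-n}$. So the numbers $d_{n-j}=q^{(j^2-n^2)/2}|c_{j,n}|$ satisfy
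\[
d_{-1}=0,\qquad d_0=1,\qquad d_i\le Cq^i(d_{i-1}+d_{i-2})\quad(1\le i\le n),
\]
with $C$ independent of $n$. It follows that $d_i\le C_\eta\,\eta^i$ for every $\eta>0$, uniformly in $n$. By \eqref{eq:h} we get $\sum_n|c_{j,n}|\,\|\phi_n\|<\infty$. The series $\sum_nc_{j,n}\phi_n$ also converges locally uniformly as a series of entire functions of $1/x$, so its sum is $x^{-j}$. Hence the closed span of the $\phi_n$, $n\ge m$, is $\cP_m$. Finally, $\phi_m\in x^{-m}+\cP_{m+1}$ is orthogonal to $\cP_{m+1}$, which gives the distance.
\end{proof}

\section{Rigidity, equivalence and singularity}\label{sec:measures}

In this section a prime refers to a second quadruple satisfying Condition \ref{cond}, on the same lattice $\fL$. The products over $X$ below converge, because $X$ is almost surely bounded and the points of $\fL\cap[-1,1]$ are absolutely summable.

\begin{thm}\label{thm:rigid}
Let $\Lambda\subset\fL$ be finite. Then $n=|X\cap\Lambda|$ is $M$-almost surely a measurable function of $X\setminus\Lambda$. Given $X\setminus\Lambda$, the probability that $X\cap\Lambda=\{x_1,\dots,x_n\}$ is proportional to
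\[
\prod_{i<j}(x_i^{-1}-x_j^{-1})^2\ \prod_{i=1}^n\Big(w(x_i)\prod_{z\in X\setminus\Lambda}(1-z/x_i)^2\Big).
\]
\end{thm}

\begin{thm}\label{thm:dich}
If $\{\ga',\de'\}\neq\{\ga,\de\}$, then $M$ and $M'$ are mutually singular. If $\{\ga',\de'\}=\{\ga,\de\}$, then they are equivalent, and
\[
\frac{dM'}{dM}(X)=\prod_{n=0}^\infty\frac{h_n}{h_n'}\ \prod_{x\in X}\frac{(\al'x,\be'x;q)_\infty}{(\al x,\be x;q)_\infty}.
\]
\end{thm}

Theorem \ref{thm:rigid} follows the pattern of Bufetov's results \cite{Buf18}, \cite{Buf20} for integrable projection kernels, and its proof uses the variance criterion of Ghosh and Peres \cite{GP}. Theorem \ref{thm:pol} allows us to give direct proofs.

\subsection{Moving one particle}

The set $\{0,1\}^\fL$ of configurations carries the product topology. Let $\cX_\ell$ be the compact set of configurations contained in $[-\ell,\ell]$. The $\phi_n$, $n\in\N$, are uniformly bounded on $|x|\ge1$, so $K(x,x)\le Cw(x)$ there. Hence every determinantal measure $P$ with a kernel between $0$ and $K$ satisfies
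\begin{equation}\label{eq:tight}
1-P(\cX_\ell)\le\sum_{|x|>\ell}K(x,x)\longrightarrow0,\qquad \ell\to\infty.
\end{equation}
If the kernels of such measures $P_N$ converge pointwise to the kernel of $P$, then
\begin{equation}\label{eq:conv}
\int_{\cX_\ell}F\,dP_N\longrightarrow\int_{\cX_\ell}F\,dP,\qquad F\in C(\cX_\ell).
\end{equation}
Indeed, $P_N\to P$ weakly. For $\ell_1>\ell$, multiply $F(X\cap[-\ell,\ell])$ by the indicator that $X$ has no point with $\ell<|x|\le\ell_1$. The result is continuous and agrees with $F1_{\cX_\ell}$ on $\cX_{\ell_1}$, so \eqref{eq:conv} follows from \eqref{eq:tight}.

Let $P_{m,N}$ be the determinantal measure of the projection onto the span of $\sqrt w\,x^{-j}$, $m\le j<N$. If $G_{m,N}$ is the Gram determinant of these functions, then $P_{m,N}$ is the orthogonal polynomial ensemble
\begin{equation}\label{eq:ope}
P_{m,N}(\{x_1,\dots,x_{N-m}\})=\frac1{G_{m,N}}\prod_{i<j}(x_i^{-1}-x_j^{-1})^2\prod_ix_i^{-2m}w(x_i).
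\end{equation}
As $N\to\infty$ its kernel increases to the projection onto $\sqrt w\,\cP_m$. We call the limit measure $M_m$, so that $M_0=M$ by Theorem \ref{thm:pol}.

For $x\neq y$ in $\fL$ let $\tau=\tau_{x,y}$ be the transposition of $x$ and $y$, acting on configurations. On bounded configurations define
\[
r_{x,y}(X)=1_{\{x\in X\}}\sqrt{\frac{w(y)}{w(x)}}\prod_{z\in X\setminus\{x\}}\frac{1-z/y}{1-z/x}.
\]
This function is continuous on each $\cX_\ell$, and it is nonzero exactly on $A_{x,y}=\{x\in X,\ y\notin X\}$. For finite $S$ we write $K[x,S;y,S]$ for the minor of $K$ with rows $(x,S)$ and columns $(y,S)$.

\begin{lemma}\label{lem:move}
\begin{enumerate}[(i)]
\item For measurable $F\ge0$ we have $\int(F\circ\tau)\,r_{x,y}^2\,dM=\int_{A_{y,x}}F\,dM$.
\item For finite $S\subset\fL\setminus\{x,y\}$ we have $\int1_{\{S\subset X\}}\,r_{x,y}\,dM=K[x,S;y,S]$.
\end{enumerate}
\end{lemma}

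\begin{proof}
We first prove both identities for $P_{0,N}$ and its kernel $K_N$. Write $P_{0,N}=\Psi^2$, where $\Psi$ is the determinant formed from a real orthonormal basis of $\Ran K_N$. By Vandermonde's formula $r_{x,y}(\{x\}\cup Y)=\Psi(y,Y)/\Psi(x,Y)$, which gives (i). The integral in (ii) equals
\[
\sum_Y\Psi(x,S,Y)\Psi(y,S,Y)=\sum_YK_N[x,S\cup Y;y,S\cup Y],
\]
with $Y$ running over the subsets of $\fL\setminus S$ of size $N-|S|-1$. Bordering a $p\times p$ minor of a rank $N$ projection by row and column $z$, and summing over $z$, multiplies the minor by $N-p$. So the sum is $K_N[x,S;y,S]$.

Now let $N\to\infty$. For (i) we apply \eqref{eq:conv} with $\ell\ge|x|,|y|$, and then let $\ell\to\infty$. For (ii) we also use that $\int r_{x,y}^2\le1$ for all the measures involved, by (i). So the integrals over the complement of $\cX_\ell$ are uniformly small, by \eqref{eq:tight} and the Cauchy--Schwarz inequality.
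\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $f$ be real and bounded with $\sum|f(x)|K(x,x)<\infty$. Since $K$ is a projection, the variance of $\sum_{x\in X}f(x)$ is the squared Hilbert--Schmidt norm of $(1-K)fK$. Take $f_t(x)=(1+t^2x^{-2})^{-1}$ with $t>0$. By Theorem \ref{thm:pol} the operator $(1-K)f_tK$ vanishes on $\sqrt w\,(1+t^2x^{-2})\C[1/x]$, whose closure has codimension at most $2$ in $\Ran K$. So this operator has rank at most $2$ and norm at most $1$. Its matrix entries tend to $0$ as $t\to0$, hence it tends weakly to $0$ in the Hilbert--Schmidt class.

By Mazur's lemma there are convex combinations $g_j$ of the functions $f_t$, $t\le1/j$, for which the variance of $\sum_{x\in X}g_j(x)$ tends to $0$. Since $g_j\to1$ pointwise,
\[
|X\cap\Lambda|=\lim_{j\to\infty}\Big(\sum_{x\in\fL}g_j(x)K(x,x)-\sum_{x\in X\setminus\Lambda}g_j(x)\Big)
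\]
in probability. This is the first statement. By Lemma \ref{lem:move}(i), moving a particle from $x$ to $y$ within $\Lambda$ multiplies the conditional probability by $r_{x,y}^2$. This determines the conditional law and gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Put $u=w'/w$. By \eqref{eq:theta}, as $k\to\infty$,
\[
u(\ze_\pm q^k)=c_\pm\si^k\big(1+\cO(q^k)\big),\qquad
\si=\frac{\ga'\de'}{\ga\de},\quad c_\pm=\frac{\te(\ga\ze_\pm,\de\ze_\pm)}{\te(\ga'\ze_\pm,\de'\ze_\pm)} .
\]

First let $\{\ga',\de'\}=\{\ga,\de\}$. Then $U(X)=\prod_{x\in X}u(x)$ is positive and continuous on each $\cX_\ell$. By \eqref{eq:ope} we have $P'_{m,N}=(G_{m,N}/G'_{m,N})\,U\,P_{m,N}$. So \eqref{eq:conv} gives, for all large $\ell$,
\[
Z_m:=\lim_{N\to\infty}\frac{G'_{m,N}}{G_{m,N}}=\frac1{M'_m(\cX_\ell)}\int_{\cX_\ell}U\,dM_m\in(0,\infty),
\]
and $M'=UM/Z_0$. The quotient $G_{m,N}/G_{m+1,N}$ is the squared distance from $x^{-m}$ to the span of the $x^{-j}$, $m<j<N$. It tends to $h_m$ by Theorem \ref{thm:pol}, so $Z_m=Z_{m+1}h'_m/h_m$. As $m\to\infty$ the kernels of $M_m$ and $M_m'$ tend to $0$, and \eqref{eq:conv} gives $Z_m\to U(\emptyset)=1$. Hence $Z_0=\prod_nh'_n/h_n$.

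Now let $\{\ga',\de'\}\neq\{\ga,\de\}$. We claim that $\si\neq1$ or $c_+\neq c_-$. If not, then
\[
H(x)=\frac{\te(\ga x,\de x)-c_+\te(\ga'x,\de'x)}{\te(x/\ze_-,x/\ze_+)}
\]
is analytic on $\C\setminus\{0\}$, and $H(qx)=H(x)/(\ga\de\ze_-\ze_+)$. The multiplier is negative, so all Laurent coefficients of $H$ vanish. Comparing zeros gives, after relabeling, $\ga'=\ga q^j$ and $\de'=\de q^{-j}$ with $j\in\Z$. Both $|\ga/\de|$ and $|\ga'/\de'|$ lie in $(q,q^{-1})$, so $j=0$. This contradiction proves the claim.

Next we find $x_k\neq y_k$ in $\fL$, both tending to $0$, such that
\begin{equation}\label{eq:pairs}
\liminf_{k\to\infty}|K(x_k,y_k)|>0,\qquad \la_k:=u(y_k)/u(x_k)\longrightarrow\la\neq1 .
\end{equation}
By \eqref{eq:w} and Lemma \ref{lem:bv}(i), as $x\to0$ in $\fL$,
\[
|K(x,qx)|\longrightarrow\frac{\sqrt{q/\ga\de}}{(1-q)h_0}\,|D_+(\phi_0,\phi_{-1})|>0 .
\]
Put $x_k=\ze_+q^k$. If $\si\neq1$ we take $y_k=qx_k$. If $\si=1$ we apply \eqref{eq:pl} to the $2\times2$ determinants $(x-y)K(x,y)$ at the four points $x_k$, $qx_k$, $\ze_-q^k$, $\ze_-q^{k+1}$. All differences of these points are constant multiples of $q^k$, and $|K|\le1$. It follows that $|K(x_k,\ze_-q^k)|+|K(x_k,\ze_-q^{k+1})|$ is bounded below for large $k$. We take for $y_k$ the point which gives the larger term, and then $\la=c_-/c_+$.

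Define $T_kF=r_{x_k,y_k}\cdot(F\circ\tau_{x_k,y_k})$. By Lemma \ref{lem:move}(i) this is a contraction of $L^2(M)$. Let $F=1_{\{S_1\subset X\}}$, $G=1_{\{S_2\subset X\}}$ with $S_1,S_2$ finite, and put $S=S_1\cup S_2$. The rows of $K$ are square summable, so Lemma \ref{lem:move}(ii) gives, for large $k$,
\[
\langle T_kF,G\rangle=K[x_k,S;y_k,S]=K(x_k,y_k)\langle F,G\rangle+o(1).
\]
Such indicators span a dense subspace. Hence $T_k-K(x_k,y_k)\to0$ in the weak operator topology.

Let $gM$ be the absolutely continuous part of $M'$ with respect to $M$. Transpositions preserve the $M$-null sets. So by uniqueness of the Lebesgue decomposition, $gM$ satisfies the identity of Lemma \ref{lem:move}(i) with $(r'_{x_k,y_k})^2=\la_kr_{x_k,y_k}^2$. Comparing with the identity for $M$ we get $g\circ\tau_{x_k,y_k}=\la_kg$ almost everywhere on $A_{x_k,y_k}$. For $F=\sqrt g\in L^2(M)$ this implies $\langle T_kF,1\rangle=\sqrt{\la_k}\,\langle T_k1,F\rangle$. Therefore
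\[
\big(1-\sqrt{\la_k}\big)K(x_k,y_k)\int F\,dM\longrightarrow0,
\]
and \eqref{eq:pairs} forces $g=0$.
\end{proof}

\section{Markov dynamics}\label{sec:dyn}

By Corollary \ref{cor:main}, $J$ is bounded below on $\Ran K$ and bounded above on $\ker K$. So we can define
\[
\cK(s,x;t,y)=\begin{cases}\big(e^{(s-t)J}K\big)(x,y),&s\le t,\\ -\big(e^{(s-t)J}(1-K)\big)(x,y),&s>t.\end{cases}
\]
Let $s_1$ be the smallest element of $\Sigma\cup\{R\}$ which is greater than $1$. A function of $X$ is called local if it depends on finitely many sites.

\begin{thm}\label{thm:dyn}
There is a stationary, reversible Markov process $(X_t)_{t\in\R}$ with one-time law $M$ such that, for distinct points $(t_i,x_i)$,
\begin{equation}\label{eq:dyn}
\operatorname{Prob}(x_i\in X_{t_i},\ 1\le i\le n)=\det\big[\cK(t_i,x_i;t_j,x_j)\big]_{i,j=1}^n .
\end{equation}
The domain of its generator in $L^2(M)$ contains the local functions. On these it acts as the generator in which a particle at $x$ jumps to $qx$ and to $x/q$ at the respective rates
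\[
\ga\de\prod_{z\in X\setminus\{x\}}\frac{1-z/qx}{1-z/x},\qquad
\frac{(q-\al x)(q-\be x)}{qx^2}\prod_{z\in X\setminus\{x\}}\frac{1-qz/x}{1-z/x}.
\]
The spectral gap is $\mu(1)-\mu(s_1)>0$. For $\rho\le q^4$ it equals $(1-q)(\ga\de-\al\be/q^2)$.
\end{thm}

We make no claim about the Feller property or the regularity of the paths. The proof identifies $L^2(M)$ with a fermionic Fock space, following Olshanski's idea of a perfect measure \cite{Ols20}. Positivity comes from the argument of Karlin and McGregor \cite{KM}, for which we have to approximate the gluing at the origin by a single bond.

\begin{lemma}\label{lem:finite}
There are finite sets $\Lambda_m$ exhausting $\fL$ and real symmetric matrices $J_m$ on $\Lambda_m$, tridiagonal for the order of $\R$, such that $J_m\oplus0\to J$ in the strong resolvent sense.
\end{lemma}

\begin{proof}
In the proof of Theorem \ref{thm:spec} we saw that on a half-lattice the map from solutions to boundary vectors is injective, hence bijective. So there are real solutions $v_0,v_1$ of $Lv=0$ on $\fL$ with the same boundary vectors as $\phi_0,\phi_1$. Then $D(v_0,v_1)$ is one and the same nonzero constant on both half-lattices. Put $V_j=\sqrt w\,v_j$. By \eqref{eq:dom} the finitely supported functions and the two functions $1_{[-1,1]}V_j$ span a core for $J$.

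Let $x_+=\ze_+q^m$. Since $D(v_0,v_1)\neq0$, we can choose $x_-\in\{\ze_-q^m,\ze_-q^{m+1}\}$ such that the vectors $e_j=(V_j(x_+),V_j(x_-))$, $j=0,1$, are independent. Define a real matrix $B$ on the two sites $x_\pm$ by
\[
Be_j=\big(J(x_+,qx_+)V_j(qx_+),\ J(x_-,qx_-)V_j(qx_-)\big).
\]
It is symmetric, because $Be_0\cdot e_1-e_0\cdot Be_1=D(v_0,v_1)(x_+)-D(v_0,v_1)(x_-)=0$. For large $m$ let $\Lambda_m=\fL\cap([-q^{-m},x_-]\cup[x_+,q^{-m}])$, and let $J_m$ be $B$ plus the restriction of the matrix $J$ to $\Lambda_m$. For $f$ in the core and $m$ large we have $(J_m\oplus0)f=1_{\Lambda_m}Jf$, which tends to $Jf$. Convergence on a core implies strong resolvent convergence \cite[Thm.~VIII.25]{RS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Choose $\la\in(\mu(s_1),\mu(1))$ which is not an eigenvalue of any $J_m$. Then $\la$ is not in the spectrum of $J$, and $K=1_{(\la,\infty)}(J)$. Let $\cF$ be the fermionic Fock space over $\ell^2(\fL)$, with vacuum $\Omega$ and creation and annihilation operators $b^*,b$. The operators
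\[
a_x=b\big((1-K)1_{\{x\}}\big)+b^*\big(K1_{\{x\}}\big)
\]
satisfy the canonical anticommutation relations. Put $n_x=a_x^*a_x$, and let $H\ge0$ be the second quantization of $|J-\la|$. For $t_1\le\dots\le t_n$ and distinct points $(t_i,x_i)$, Wick's formula gives
\begin{equation}\label{eq:wick}
\big\langle n_{x_1}e^{-(t_2-t_1)H}n_{x_2}\cdots e^{-(t_n-t_{n-1})H}n_{x_n}\Omega,\Omega\big\rangle=\det\big[\cK(t_i,x_i;t_j,x_j)\big],
\end{equation}
since the factors $e^{\la(t_j-t_i)}$ cancel in the determinant. Let $\cF_0$ be the closed span of the wedge products with equally many factors from $\Ran K$ and from $\ker K$. It is invariant under $e^{-tH}$, and it is the cyclic subspace of $\Omega$ for the operators $a_x^*a_y$.

For local $F$ let $\hat F$ be the corresponding polynomial in the commuting projections $n_x$. By \eqref{eq:wick} at equal times, $F\mapsto\hat F\Omega$ extends to an isometry $I\colon L^2(M)\to\cF_0$. We show that it is onto. Let $x\neq y$ and $\xi=a_x^*a_y\Omega$. Then $n_x(1-n_y)\xi=\xi$, so $I^*\xi$ is supported on $A_{x,y}$. By Wick's formula the integral of $I^*\xi$ against $1_{\{S\subset X\}}$ is $K[x,S;y,S]$ for $x,y\notin S$. Hence $I^*\xi=r_{x,y}$ by Lemma \ref{lem:move}(ii). Moreover $\|\xi\|^2=M(A_{y,x})=\|r_{x,y}\|^2$ by Lemma \ref{lem:move}(i), so $\xi=Ir_{x,y}$. For local $F$ this gives
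\begin{equation}\label{eq:hop}
a_x^*a_y\,IF=\widehat{F\circ\tau_{x,y}}\;\xi=I\big(r_{x,y}\cdot(F\circ\tau_{x,y})\big).
\end{equation}
So the range of $I$ is invariant under all $a_x^*a_y$, and it equals $\cF_0$.

Therefore $Q_t=I^{-1}e^{-tH}I$ is a self-adjoint contraction semigroup on $L^2(M)$ with $Q_t1=1$. We claim that $\langle Q_tF,G\rangle\ge0$ for local $F,G\ge0$. By \eqref{eq:wick} this number is a finite linear combination of principal minors of $\cK$. The entries of $\cK$ are matrix entries of bounded functions of $J$ which are continuous except at $\la$. So by Lemma \ref{lem:finite} and \cite[Thms.~VIII.20, VIII.24]{RS} the number is the limit of $\langle e^{-tH_m}\hat F\Omega_m,\hat G\Omega_m\rangle$, where the objects are now built from $J_m$ on $\ell^2(\Lambda_m)$.

Conjugating $J_m$ by $\sgn(x)$ does not change the principal minors, so we may assume that all off-diagonal entries of $J_m$ are nonnegative. Up to an additive constant we have $-H_m=\sum_{x,y}(J_m-\la)(x,y)\,a_x^*a_y$. Because $J_m$ is tridiagonal, this operator has nonnegative off-diagonal entries in the ordered occupation basis of the $a_x$. So $e^{-tH_m}$ has nonnegative entries. The same holds for its limit as $t\to\infty$, which is the projection onto $\Omega_m$. Thus $\Omega_m$ is a nonnegative vector up to a phase, and the claim follows.

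Hence $Q_t$ is a symmetric Markov semigroup. Kolmogorov's theorem gives the stationary process, and \eqref{eq:wick} becomes \eqref{eq:dyn}.

The functions $1_{\{x\}}$ are in the domain of $J$, so $H$ has the same commutators with $a_x$ and $a_x^*$ as the formal sum $-\sum(J-\la)(y,z)\,a_y^*a_z$. For local $F$ it follows from $H\Omega=0$ and \eqref{eq:hop} that
\[
-H\,IF=\sum_{x\neq y}J(x,y)\,[a_x^*a_y,\hat F]\,\Omega=I\sum_{x\neq y}J(x,y)\,r_{x,y}\cdot(F\circ\tau_{x,y}-F),
\]
where the sums are finite. By \eqref{eq:J} and \eqref{eq:w} the coefficients $J(x,y)r_{x,y}$ are the stated rates.

Finally, each wedge product in $\cF_0\ominus\C\Omega$ has at least one factor of each kind. By Theorem \ref{thm:spec} the bottom of the spectrum of $H$ on this space is $(\mu(1)-\la)+(\la-\mu(s_1))$. If $\rho\le q^4$, then $s_1=q^{-1}$ by \eqref{eq:quot}, which gives the last statement.
\end{proof}

\section{Limit from the big $q$-Jacobi operator}\label{sec:limit}

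The measure $M$ was obtained in \cite{GO} from $N$-point ensembles with the varying weight $|x|(\al x,\be x;q)_\infty/(cx,dx;q)_\infty$, where $c=\ga q^{1-N}$ and $d=\de q^{1-N}$. This weight makes the big $q$-Jacobi operator
\[
(L_Nf)(x)=\frac{(1-cx)(1-dx)}{x^2}\big(f(qx)-f(x)\big)+\frac{(q-\al x)(q-\be x)}{qx^2}\big(f(x/q)-f(x)\big)
\]
formally symmetric; its spectral analysis on $\fL$ is the subject of \cite{Gro}. As $N\to\infty$ the coefficients of $q^{N-1}x^{1-N}\circ(L_N+cd)\circ x^{N-1}$ tend to those of \eqref{eq:L}. In this limit the eigenvalue belonging to the polynomial of degree $N-1-n$ tends to $\mu(q^n)$, so $n$ counts the degree downwards from the top. We have used this limit only as a guide, and none of the proofs depends on it.

\end{document}
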